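\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Classification of Minimal Subgroups of $\GL_2(\Z_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Galois representations, pro-$2$ groups, trace identities}

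\begin{abstract}
An open subgroup of $\GL_2(\Z_S)$ is minimal if it has surjective determinant and none of its proper closed subgroups does. Daniels and Rouse proved that, for a finite set of primes $S$, minimal groups exist exactly when $S=\{2\}$. We classify these groups up to conjugacy in terms of three traces, compute their indices, and prove the conjecture of Daniels and Rouse that none of them contains $-I$. For $n\ge7$, the number of conjugacy classes of level dividing $2^n$ is
$(3n-14)(n+1)2^n+4n^3-40n^2+1348n-8364$.
We also extend the restriction $S=\{2\}$ to the Galois images of all abelian varieties over all number fields, which answers their question about CM elliptic curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, let $S$ be a nonempty set of primes, and put $\Z_S=\prod_{p\in S}\Z_p$. The torsion of $E$ gives a representation
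\[
\rho_{E,S}\colon\Gal(\overline K/K)\to\GL_2(\Z_S)
\]
whose determinant is the cyclotomic character. Daniels and Rouse \cite{DR} asked when the image is as small as its determinant allows, and introduced the following notion.

\begin{defn}
An open subgroup $H\subseteq\GL_2(\Z_S)$ is {\bfseries minimal} if $H$ is the only closed subgroup of $H$ with determinant $\Z_S^\times$.
\end{defn}

For finite $S$, they proved that a minimal group can exist only if $S=\{2\}$, and that each open subgroup of $\GL_2(\Z_2)$ with surjective determinant contains one. Their existence proof is probabilistic and does not describe the groups. A computer search modulo $128$ gave them $7652$ minimal groups, and led them to conjecture that $-I$ never lies in a minimal group \cite[\S5.1]{DR}. They also asked whether odd primes can occur for CM curves, whose images are not open \cite[\S3.2]{DR}. We determine all minimal groups and settle both problems.

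\subsection{A family of examples}
We write $\langle\ \rangle$ for the closed subgroup generated by a set. For $b,c\in\Z_2$, let $H=\langle A,B\rangle$ with
\[
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}b+c&b^2-c^2-5\\1&b-c\end{pmatrix}.
\]
If $b=c=0$, then $(AB)^2B^{-2}=-I$, but $H$ is not open. If $b=c=2^m$, we will see that $H$ is minimal of index $96\cdot16^m$, and $(AB)^2B^{-2}\equiv-I\pmod{2^{m+1}}$. So minimal groups come arbitrarily close to $-I$, and the conjecture cannot be verified modulo any fixed power of $2$.

\subsection{Main results and outline}

We begin by removing all hypotheses on the image, the field and the set $S$ from the first theorem of \cite{DR}.

\begin{thm}\label{thm:S}
Let $\mathcal A$ be a nonzero abelian variety over a number field $K$, and let $S$ be a nonempty set of primes, possibly infinite. Let $G$ be the image of $\Gal(\overline K/K)$ acting on $\prod_{p\in S}T_p\mathcal A$, and let $\chi\colon G\to\Z_S^\times$ be the cyclotomic character. If no proper closed subgroup of $G$ maps onto $\chi(G)$, then $S=\{2\}$.
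\end{thm}

Now let $S=\{2\}$. A {\bfseries standard pair} consists of $A,B\in\GL_2(\Z_2)$ with
\[
\det A=-1,\quad\det B=5,\quad \tr A=2a,\quad\tr B=2b,\quad\tr AB=2c,
\]
where $a,b,c\in\Z_2$. We call $(a,b,c)$ its {\bfseries triple}. Every minimal group is generated by a standard pair (Lemma~\ref{lem:std}). Let $v$ be the $2$-adic valuation, write $v(\cdot\,,\cdot)$ for the smaller of two valuations, and put
\begin{gather*}
\delta=c^2-2abc-b^2+5(a^2+1),\\
d=v(\delta),\qquad \alpha=v(a,4bc\delta),\qquad\beta=v(b,ac),\qquad\gamma=v(c,ab).
\end{gather*}

\begin{thm}\label{thm:structure}
Let $H$ be generated by a standard pair with triple $(a,b,c)$.
\begin{enumerate}
\item $H$ contains $-I$ if and only if $b=c=0$.
\item $H$ is minimal if and only if $\delta\ne0$ and at most one of $a,b,c$ is zero. Its index in $\GL_2(\Z_2)$ is then $3\cdot2^\kappa$, where
\[
\kappa=\begin{cases}3+d+\alpha+\beta+\gamma&\text{if $a$ is even,}\\ 3+d+v(b^2+c^2)&\text{if $a$ is odd.}\end{cases}
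\]
\end{enumerate}
In particular, no minimal group contains $-I$.
\end{thm}

A triple with $\delta\neq0$ occurs exactly when the Hilbert symbol $(a^2+1,\delta)_2$ is $1$. The next theorem completes the classification.

\begin{thm}\label{thm:classes}
The parity of $a$ depends only on the minimal group. The minimal groups with $a$ odd form $92$ conjugacy classes in $\GL_2(\Z_2)$. If $a$ is even, minimal groups with triples $(a,b,c)$ and $(a',b',c')$ are conjugate in $\GL_2(\Q_2)$ if and only if
\begin{equation}\label{eq:crit}
\begin{aligned}
a'&\equiv a \bmod (2a,\,8bc\delta),&\qquad b'&\equiv b\bmod(2ac,\,4a^2b,\,4b\delta),\\
\delta'&\equiv\delta\bmod 8\delta,& c'&\equiv c\bmod(2ab,\,4a^2c,\,4c\delta).
\end{aligned}
\end{equation}
For even $a$, the values of $(d,\alpha,\beta,\gamma)$ that occur are those in the table below that satisfy
\begin{equation}\label{eq:range}
\max(1,|\beta-\gamma|)\le\alpha\le\beta+\gamma+d+2.
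\end{equation}
Each value accounts for $N_1$ classes under $\GL_2(\Q_2)$, and each of these splits into $N_2$ conjugacy classes of subgroups of $\GL_2(\Z_2)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|c|c|}\hline
&d&&N_1&N_2\\\hline
\mathrm{(i)}&0&\beta=\gamma=0\text{ or }\beta,\gamma\ge1&4\ \ (8\text{ if }\alpha=\beta+\gamma+2)&2\\
\mathrm{(ii)}&1&\alpha\ge2,\ \beta\ge1,\ \gamma=0&2^{2+\max(1,\alpha-\beta)}&2\\
\mathrm{(iii)}&2&\alpha\ge2,\ \beta=0,\ \gamma\ge2&2^{3+\max(1,\alpha-\gamma)}&4\\
\mathrm{(iv)}&\ge3&\alpha\ge2,\ \beta=0,\ \gamma=1&2^{\alpha+2}&2d\\
\mathrm{(v)}&2,4,6,\dots&\alpha=1,\ \beta=0,\ \gamma=1&8&4\\\hline
\end{array}
\]
\end{thm}

\begin{thm}\label{thm:count}
For $n\ge7$, the number of conjugacy classes of minimal subgroups of $\GL_2(\Z_2)$ of level dividing $2^n$ is
\[
(3n-14)(n+1)2^n+4n^3-40n^2+1348n-8364.
\]
\end{thm}

Our proofs use no machine computation, so the search in \cite{DR} is an independent check. For $n=7$ the formula gives $7652$. The classification also gives $4$, $8$ and $16$ classes of index $24$, $48$ and $96$, matching the $28$ groups of genus $0$ listed there.

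Section~\ref{sec:back} collects identities for pairs of matrices, and Section~\ref{sec:S} proves Theorem~\ref{thm:S}. Sections~\ref{sec:minus} and~\ref{sec:index} show that the commutator subgroup is cut out by four trace congruences, and deduce Theorem~\ref{thm:structure}. Theorems~\ref{thm:classes} and~\ref{thm:count} are proved in Sections~\ref{sec:conj} and~\ref{sec:level}.

\section{Background}\label{sec:back}

We study a group through the traceless parts of its elements. This idea is due to Pink \cite{Pink}, who used it to classify pro-$p$ subgroups of $\SL_2$ for odd $p$. See Bella\"iche \cite{Bel} for an extension to pseudo-representations, and Lombardo \cite{Lom} for estimates that include $p=2$. To get exact answers at $2$ we combine it with the trace identities of Vogt and Fricke, for which see \cite{Gol}. We use standard facts on pro-$p$ groups \cite{DDMS} and on quaternion algebras and Hilbert symbols \cite{Voight}.

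\subsection{Pairs of matrices}
For $g\in M_2(\Q_2)$ put
\[
\tau(g)=\tfrac12\tr g,\qquad g^\circ=g-\tau(g),\qquad \bar g=\tau(g)-g^\circ.
\]
Call a pair $A,B\in\GL_2(\Z_2)$, with any determinants, {\bfseries even} if $A$, $B$ and $C=AB$ have even trace. Since $\GL_2(\Z/2\Z)\simeq S_3$, this says that $H=\langle A,B\rangle$ is a pro-$2$ group. Let $H'$ be its closed commutator subgroup, and let $(a,b,c)=(\tau(A),\tau(B),\tau(C))$. Put
\[
X=A^\circ,\quad Y=B^\circ,\quad Z=\tfrac12(AB-BA),\quad x=a^2-\det A,\quad y=b^2-\det B,\quad w=c-ab.
\]
The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:mult}
\begin{gathered}
X^2=x,\qquad Y^2=y,\qquad XY=w+Z,\qquad YX=w-Z,\\
XZ=-ZX=xY-wX,\qquad YZ=-ZY=wY-yX,\qquad Z^2=\delta,
\end{gathered}
\end{equation}
where
\[
\delta=w^2-xy=c^2-2abc+a^2\det B+b^2\det A-\det A\det B.
\]
For a standard pair this is the $\delta$ of the introduction.

Let $L$ be the $\Z_2$-span of $X,Y,Z$. Then $R=\Z_2\oplus L$ is a ring containing $H$. It is spanned by $1,A,B,C$, and $R/2R$ is commutative. For the form $\tau(gh)$, the Gram determinant of $1,X,Y,Z$ is $-\delta^2$, and that of $M_2(\Z_2)$ is $-1/16$. So $R$ has rank $4$ if and only if $\delta\ne0$, and then $[M_2(\Z_2):R]=2^{d+2}$ with $d=v(\delta)$.

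We call the pair {\bfseries nondegenerate} if $\delta\ne0$ and at most one of $a,b,c$ is zero. Define ideals of $\Z_2$ by
\[
\fa=(a,2bc),\qquad\fb=(b,2ac),\qquad\fc=(c,2ab).
\]
The {\bfseries rotation} $(A,B)\mapsto(B,C^{-1})$ replaces $A,B,C$ by $B,C^{-1},A^{-1}$. Up to units, it fixes $\delta$ and permutes $a,b,c$ cyclically.

Finally, for $g\in H$ and $k\in2\Z_2$ we can write
\begin{equation}\label{eq:power}
g^k=r+sg\qquad\text{with}\quad r\in\Z_2^\times,\quad v(s)=v(k\tau(g)).
\end{equation}
Indeed, $g^2=-\det g+2\tau(g)g$, squaring such an expression raises $v(s)$ by one, and an odd power preserves $v(s)$.

\subsection{Standard pairs}

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item The minimal subgroups of $\GL_2(\Z_2)$ are the open subgroups generated by a standard pair. Any two elements of a minimal group with determinants $-1$ and $5$ form a standard pair generating it.
\item A triple in $\Z_2^3$ with $\delta\ne0$ comes from a standard pair if and only if $(a^2+1,\delta)_2=1$. The pair is then unique up to $\GL_2(\Q_2)$-conjugacy.
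\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Sylow pro-$2$ subgroup of a minimal group has surjective determinant, so the group is pro-$2$. Since $-1$ and $5$ generate $\Z_2^\times$, any elements with these determinants generate the group. Conversely, if a standard pair generates $H$, the determinant maps the Frattini quotient of $H$ isomorphically onto $(\Z/8\Z)^\times$. So no proper closed subgroup has surjective determinant. (Compare \cite[\S4]{DR}.)

(2) Here $x=a^2+1\neq0$. The elements $X,Z$ present $M_2(\Q_2)$ as the quaternion algebra with parameters $x,\delta$. This gives necessity, and uniqueness follows from \eqref{eq:mult} and the Skolem--Noether theorem. Conversely, given anticommuting matrices $X,Z$ with squares $x,\delta$, take $A=a+X$ and $B=b+X^{-1}(w+Z)$. They have the required traces and determinants. They generate an order, which can be conjugated into $M_2(\Z_2)$.
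\end{proof}

For a standard pair, each element of $H$ lies in some $A^kB^lH'$. Hence
\[
H_1:=H\cap\SL_2(\Z_2)=\langle A^2\rangle H'.
\]
Since $A^2=1+2aA$, for $k\in\Z_2$ we have
\begin{equation}\label{eq:A2k}
A^{2k}=r+sA=t+sX,\qquad v(s)=v(2ka),\quad r\equiv1\bmod4a^2,\quad t^2-1=s^2x.
\end{equation}
Multiplying $A$, $B$, $C$ by $A^{2k}$ changes their half-traces by
\begin{equation}\label{eq:D}
\begin{aligned}
D_A&=(t-1)a+sx&&=(r-1)a+s(2a^2+1),\\
D_B&=(t-1)b+s(c-ab)&&=(r-1)b+sc,\\
D_C&=(t-1)c+s(b+ac)&&=(r-1)c+s(b+2ac).
\end{aligned}
\end{equation}
If $ka$ is odd, then $t\equiv3$ and $D_A\equiv2\pmod4$. If $ka$ is even, then $t\equiv1\pmod 4$, and so $t-1\in2sx\Z_2$. Note that $x$ is a unit for even $a$, and $x\equiv2\pmod8$ for odd $a$.

\section{Minimal Galois images are always 2-adic}\label{sec:S}

The first step below, that $G$ is pronilpotent, is taken from \cite[\S3]{DR}. We then use dimension in place of their open image hypothesis.

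\begin{proof}[Proof of Theorem~\ref{thm:S}]
Every maximal open subgroup of $G$ contains $\ker\chi$, and is therefore normal. So $G$ is pronilpotent, and it is the product of its Sylow subgroups $G(p)$. It follows that no proper closed subgroup of $G(p)$ maps onto $\chi(G(p))$.

For $p\in S$, let $G_p$ be the image of $G$ on $T_p\mathcal A$, and let $g=\dim\mathcal A$. The Lie algebra of $G_p$ contains the scalars, by Bogomolov \cite{Bog}. By Faltings \cite{Fal}, its commutant is $\End(\mathcal A_{\overline K})\otimes\Q_p$, which has dimension at most $2g^2<4g^2$. Thus $\dim G_p\ge2$. A Sylow pro-$p$ subgroup of an open subgroup of $G_p$ is open, so it is not procyclic.

Suppose that $S$ is finite and that its largest element $p$ is odd. The Sylow pro-$p$ subgroup of $\Z_S^\times$ is then $1+p\Z_p$, so $\chi(G(p))$ is procyclic. Lifting a generator shows that $G(p)$ is procyclic. This is impossible, because $G(p)$ maps onto a Sylow pro-$p$ subgroup of $G_p$.

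Suppose that $S$ is infinite. By Serre's independence theorem \cite{Ser}, $G$ has an open subgroup of the form $\prod_{\ell\in S}U_\ell$ with $U_\ell$ open in $G_\ell$. Choose an odd $p\in S$ not dividing its index. Then $G(p)=\prod_\ell U_\ell(p)$. The factor $U_p(p)$ is not procyclic, but its image under $\chi$ is. Replacing this factor by a procyclic subgroup with the same image gives a contradiction.
\end{proof}

\section{Minimal groups do not contain $-I$}\label{sec:minus}

\begin{prop}\label{prop:cong}
For any even pair, every $g\in H'$ satisfies
\begin{equation}\label{eq:cong}
\tau(g)-1\in2\delta\Z_2,\quad \tau(gA)-a\in4\delta\fa,\quad\tau(gB)-b\in4\delta\fb,\quad\tau(gC)-c\in4\delta\fc.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that $g$ is given by a word in the commutator subgroup of the free group. Let $(A,B)$ vary over all pairs with entries in $\overline\Q_2$ and the given determinants. By Cayley--Hamilton, $\tr(gA)-\tr(A)$ is a polynomial $P\in\Z_2[T_1,T_2,T_3]$ in the traces of $A,B,C$. Also $4\delta$ is the polynomial
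\[
\Delta=T_3^2-T_1T_2T_3+T_1^2\det B+T_2^2\det A-4\det A\det B,
\]
which is monic and separable in $T_3$. Every zero of $\Delta$ comes from a pair of diagonal matrices, for which $g=1$. Hence $P=\Delta Q$ with $Q\in\Z_2[T_1,T_2,T_3]$.

Every point of the lines $T_1=T_2=0$ and $T_1=T_3=0$ comes from a pair with $A$ antidiagonal and $B$ antidiagonal or diagonal. There $g$ is diagonal, so $P=0$. As $\Delta$ does not vanish identically on either line, we get
\[
Q\in(T_1,T_2)\cap(T_1,T_3)=(T_1,T_2T_3).
\]
Evaluating at $(2a,2b,2c)$ gives $\tau(gA)-a\in2\delta(2a,4bc)=4\delta\fa$. The same argument applies to $B$ and $C$, and its first half shows that $\Delta$ divides $\tr(g)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
If $b=c=0$, then $B^2=-5$ and $C^2=5$, so $-I\in H$.

Suppose that $\fd=(b,c)$ is nonzero and that $-I\in H$. Then $-A^{2k}\in H'$ for some $k\in\Z_2$. In the notation \eqref{eq:A2k}, the last two conditions of \eqref{eq:cong} give
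\[
N\begin{pmatrix}b\\c\end{pmatrix}\equiv0\bmod4\delta\fd,\qquad\text{where }
N=\begin{pmatrix}1+r&s\\s&1+r+2as\end{pmatrix}.
\]
In particular $2b+sc$ and $2c+sb$ lie in $4\fd$. This forces $s\equiv2\pmod4$ and $b+c\in2\fd$. So $k$ and $a$ are odd, and $\delta$ is even. The entries of $N$ are even, and multiplying by its adjugate gives $16\mid\det N$. However,
\[
\det N=\det(1+A^{2k})=2+2\tau(A^{2k})=4\bigl(1+\tau(A^k)^2\bigr),
\]
and this is not divisible by $16$.
\end{proof}

\section{The index of a minimal group}\label{sec:index}

When $\delta\neq0$, we identify the traceless matrices with $\Q_2^3$ by
\[
\xi\longmapsto\delta^{-1}\bigl(\tau(\xi A),\tau(\xi B),\tau(\xi C)\bigr).
\]
In these coordinates, any $g$ satisfying \eqref{eq:cong} has
\begin{equation}\label{eq:coord}
\tfrac12g^\circ\equiv\frac{1-\tau(g)}{2\delta}\,(a,b,c)\mod 2(\fa\times\fb\times\fc).
\end{equation}

\begin{thm}\label{thm:comm}
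For a nondegenerate even pair, $H'$ is the set of all $g\in\SL_2(\Q_2)$ satisfying \eqref{eq:cong}. Its index in $\SL_2(\Z_2)$ is $3\cdot2^{2d+4+v(\fa\fb\fc)}$.
\end{thm}

\begin{proof}
Since $h^{-1}=(2\tau(h)-h)/\det h$, the system \eqref{eq:cong} is invariant under rotation. So we may assume that $v(c)\ge v(a),v(b)$. Then $\fa=(a)$ and $\fb=(b)$ are nonzero. Put
\[
M=\Z_2(a,b,c)+2(\fa\times\fb\times\fc),\qquad\cR=\Z_2\oplus2M.
\]
By \eqref{eq:coord}, all solutions of \eqref{eq:cong} lie in $\cR$.

The four cyclic permutations of the word $ABA^{-1}B^{-1}$ are conjugate in $H$. Since $ZA=\bar AZ$ and $ZB=\bar BZ$, they have the form $1+2uhZ$, with $u\in\Z_2^\times$ and $h=AB$, $B\bar A$, $\bar A\bar B$, $\bar BA$. By \eqref{eq:mult}, the coordinates of $(hZ)^\circ$ are, in this order,
\[
(a,-b,c),\qquad(a,b,4ab-c),\qquad(-a,b,c),\qquad(-a,-b,-c).
\]
These vectors span $M$. Hence $M\subseteq L$, and $\cR$ is the $\Z_2$-span of $H'$. In particular $\cR$ is a ring, and $2(\xi\eta)^\circ\in M$ for $\xi,\eta\in M$.

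Each element of the pro-$2$ group $\mathcal G=\cR^\times/\Z_2^\times$ has a unique representative $1+2\xi$ with $\xi\in M$. The group law is
\[
\xi*\eta=\frac{\xi+\eta+2(\xi\eta)^\circ}{1+4\tau(\xi\eta)}.
\]
So $2M$ is a normal subgroup of index $8$, and its cosets are the additive cosets. It consists of squares, because $2\xi=(\lambda\xi)*(\lambda\xi)$ when $\lambda=1+4\lambda^2\xi^2$, and Hensel's lemma provides such a $\lambda\in\Z_2$. Thus $2M$ lies in the Frattini subgroup of $\mathcal G$.

The $H$-conjugates of $ABA^{-1}B^{-1}$ occupy at least three nontrivial cosets of $2M$, since they span $M$. The number of cosets they occupy is a power of $2$, so it is at least four. The image of $H'$ in $\mathcal G/2M$ therefore has more than four elements, and is the whole group. We conclude that
\[
\cR^\times=\Z_2^\times H'.
\]
A solution of \eqref{eq:cong} with determinant $1$ thus lies in $\pm H'$. No element of $-H'$ is a solution, since $2a\notin4\delta\fa$. This proves the first claim.

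The coordinate map has determinant $\pm\delta^{-1}$ on $L$, and $[\Z_2^3:M]=2^{2+v(\fa\fb\fc)}$. Hence
\[
[M_2(\Z_2):\cR]=2^{d+2}\cdot2^3\cdot2^d\cdot2^{2+v(\fa\fb\fc)}.
\]
The units make up $3/8$ of $M_2(\Z_2)$ and $1/2$ of $\cR$, so $[\GL_2(\Z_2):\cR^\times]=\frac34[M_2(\Z_2):\cR]$. Also $\det\cR^\times$ has index $4$ in $\Z_2^\times$, and $\cR^\times\cap\SL_2=\pm H'$ with $-I\notin H'$. So the same index equals $2[\SL_2(\Z_2):H']$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2)]
If $\delta=0$, then $H$ does not span $M_2(\Q_2)$. If two of $a,b,c$ vanish, the projective image of $H$ is generated by two involutions, so $H$ is solvable. In both cases $H$ is not open. Otherwise $H$ is open by Theorem~\ref{thm:comm}, and minimal by Lemma~\ref{lem:std}. Its index is $[\SL_2(\Z_2):H_1]$, so
\[
\kappa=2d+4+v(\fa\fb\fc)-f,
\]
where $2^f$ is the order of $A^2$ modulo $H'$. By Theorem~\ref{thm:comm} and the remarks after \eqref{eq:D}, we have $A^{2k}\in H'$ if and only if
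\[
4\mid s,\qquad sx\in4\delta\fa,\qquad s(c-ab)\in4\delta\fb,\qquad s(b+ac)\in4\delta\fc.
\]

Let $a$ be even. The conditions become $s\in4\delta\fa$, $sc\in4\delta\fb$ and $sb\in4\delta\fc$. If $v(b)\le v(ac)$ and $v(c)\le v(ab)$, the first implies the others. Then $f=1+d+v(\fa)-\alpha$ and $v(\fb\fc)=\beta+\gamma$. Otherwise exactly one of these two inequalities fails, and the conditions reduce to $s\in8a\delta\Z_2$. Then $f=d+2$ and $v(\fa\fb\fc)=\alpha+\beta+\gamma+1$.

Let $a$ be odd, and put $\mu=v(b,c)$. If $v(b)=v(c)$, then $\delta$ is even and the conditions reduce to $s\in2\delta\Z_2$. Then $f=d$, $v(\fa\fb\fc)=2\mu$ and $v(b^2+c^2)=2\mu+1$. If $v(b)\ne v(c)$, they reduce to $s\in8\delta\Z_2$. Then $f=d+2$, $v(\fa\fb\fc)=2\mu+1$ and $v(b^2+c^2)=2\mu$. All four cases give the stated value of $\kappa$.
\end{proof}

\section{Conjugacy classes of minimal groups}\label{sec:conj}

\subsection{The triples of a given group}
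The {\bfseries box} of a nondegenerate even pair is the set
\[
(a,b,c)+4\delta(\fa\times\fb\times\fc).
\]
The partial derivatives of $\delta$ are even, so $\delta$ is constant modulo $8\delta$ on a box. The ideals $\fa,\fb,\fc$ are constant on it as well. So, for fixed determinants, two boxes are equal or disjoint.

We will often use the following principle. Let $\Omega$ be a nonempty compact subset of a coset of an ideal $J\subseteq\Z_2$. Suppose that each point of $\Omega$ can be shifted, within $\Omega$, by an element of any prescribed valuation $\ge v(J)$. Then $\Omega$ is the whole coset, since otherwise a point of $\Omega$ nearest to a missing point could be moved nearer.

\begin{prop}\label{prop:box}
For a nondegenerate even pair $(A,B)$, the triples of the pairs in $H'A\times H'B$ are exactly the points of its box.
\end{prop}

\begin{proof}
They lie in the box by Proposition~\ref{prop:cong}, and all these pairs generate $H$. By rotation and the principle above, it suffices to shift $c$ by an element of any valuation $\ge v(4\delta\fc)$ while fixing $a$ and $b$.

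Replace $B$ by $hBh^{-1}$, where $h=h_0+h_1A+h_2B+h_3C\in H$. From $hB-Bh=2Z(h_1+h_3B)$ we get
\[
\tau(AhBh^{-1})-c=\frac{2\tau\bigl(Z(h_1+h_3B)\bar hA\bigr)}{\det h}=-\frac{2\delta(h_0h_3-h_1h_2)}{\det h}.
\]
Let $k$ be even, and use \eqref{eq:power}. If $\fc=(c)$, take $h=C^k$. The shift has valuation $v(2kc\delta)$. Otherwise $v(c)>v(2ab)$, and we take $h=B^kA=(r+sB)A$. Since $BA=2c-4ab+2bA+2aB-C$, we find $h_0h_3-h_1h_2=-2s(ar+cs)$. The shift has valuation $v(4kab\delta)$. In both cases all required valuations occur.
\end{proof}

For a minimal group $H=\langle A,B\rangle$, let $\Omega(H)$ be the compact set of triples of all standard pairs in $H$. By Lemma~\ref{lem:std}, two such sets coincide if the groups are conjugate in $\GL_2(\Q_2)$, and are disjoint otherwise. By Proposition~\ref{prop:box},
\begin{equation}\label{eq:Omega}
\Omega(H)\text{ is the union of the boxes of the pairs }(A^{1+2k},A^{2l}B),\quad k,l\in\Z_2.
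\end{equation}

Let $J_a,J_b,J_c$ be the ideals in \eqref{eq:crit} attached to $a,b,c$.

\begin{prop}\label{prop:crit}
Every $(a',b',c')\in\Omega(H)$ satisfies \eqref{eq:crit}. If $a$ is even, the converse holds.
\end{prop}

\begin{proof}
If \eqref{eq:crit} holds, then $a'\in(a,8bc\delta)$, $b'\in(b,2ac)$ and $c'\in(c,2ab)$. So the three ideals of $(a',b',c')$ are contained in $J_a,J_b,J_c$, and the relation \eqref{eq:crit} is transitive. It holds within a box. It also holds for the pair $(A^{1+2k},A^{2l}B)$, by \eqref{eq:D} and because this pair has $Z$ replaced by $uA^{2l}Z$ with $u\in\Z_2^\times$, and hence $\delta$ by $u^2\delta$. This proves the first claim. It also shows that $J_a,J_b,J_c$ and $d,\alpha,\beta,\gamma$ are constant on $\Omega(H)$.

Now let $a$ be even and assume \eqref{eq:crit}. We move $(a,b,c)$ inside $\Omega(H)$ until it reaches $(a',b',c')$. Replacing $A$ by $A^{1+2k}$ shifts $a$ by an element of valuation $v(2ka)$. Together with the box, this gives every valuation $\ge v(J_a)$. So we may assume that $a=a'$.

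Suppose that $v(b)\le v(c)$. This condition is preserved by \eqref{eq:crit}, and it gives $J_c=(2ab,4c\delta)$ and $J_b\subseteq4b\Z_2$. Replacing $B$ by $A^{2l}B$ fixes $a$ and shifts $c$ by an element of valuation $v(2lab)$. Using the box as well, we may assume that $c=c'$. If $\delta$ is odd, then $b'-b\in4b\delta\Z_2$. If $\delta$ is even, then $b$ is odd, and
\[
\delta-\delta'=(b'-b)(b'+b+2ac),\qquad v(b'+b+2ac)=1.
\]
So again $b'-b\in4b\delta\Z_2$. Thus $(a',b',c')$ lies in the box of $(a,b,c)$. The case $v(c)\le v(b)$ is the same, with $\delta'-\delta=(c'-c)(c'+c-2ab)$ in the last step.
\end{proof}

\subsection{Classes under $\GL_2(\Q_2)$}

\begin{lemma}\label{lem:even}
For even $a$, the possible values of $(d,\alpha,\beta,\gamma)$ and the numbers $N_1$ are those in Theorem~\ref{thm:classes}.
\end{lemma}

\begin{proof}
The definitions give \eqref{eq:range}. For given $d$, a triple has invariants $\alpha,\beta,\gamma$ in this range exactly when $v(a)=\alpha$, $v(b)=\beta$ and $v(c)=\gamma$, with three exceptions. If $\alpha=\beta+\gamma+d+2$, we require only $v(a)\ge\alpha$. If $\beta=\alpha+\gamma$, we require only $v(b)\ge\beta$. If $\gamma=\alpha+\beta$, we require only $v(c)\ge\gamma$. As $J_a=(2^{\alpha+1})$, there are two choices for $a\bmod J_a$ in the first exceptional case, and one otherwise.

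We have $x\equiv1\pmod 8$ if $\alpha\ge2$, and $x\equiv5\pmod8$ if $\alpha=1$. So a triple occurs if and only if $\alpha\ge2$ or $d$ is even. We use the identity
\begin{equation}\label{eq:delta}
\delta=(c^2+5)x-(b+ac)^2.
\end{equation}

If $b\equiv c\pmod2$, then $d=0$. There are two choices for $b$ modulo $J_b=(2ac,4b)$, and likewise two for $c$. The condition on $\delta$ in \eqref{eq:crit} follows from the others, since the three ideals lie in $4\Z_2$. This gives (i).

If $b$ is even and $c$ is odd, then $d=1$, so $\alpha\ge2$. There are four choices for $c$ modulo $J_c=(8)$. For $\alpha-\beta=0,1,2,3$ there are $2,2,4,4$ choices for $b$ modulo $J_b=(2a,8b)$. The three ideals lie in $8\Z_2$, so the condition on $\delta$ again follows. This gives (ii).

If $b$ is odd and $c$ is even, then $d=2$ when $a\equiv c\pmod4$, and $d\ge3$ otherwise. The proof of Proposition~\ref{prop:crit} shows that
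\[
a\bmod J_a,\qquad c\bmod J_c,\qquad\delta\bmod8\delta,\qquad b\bmod4
\]
form a complete set of invariants. By \eqref{eq:delta}, for fixed $a$, $c$ and $b\bmod 4$, the value $\delta$ runs through a full residue class modulo $8$. So the last two invariants contribute a factor $8$ for each $d$. If $\alpha=1$, then $J_a=J_c=(4)$ and $d$ determines $c\bmod4$, which gives (v). If $\alpha\ge2$, put $j=\alpha-\gamma$. The number of choices for $c$ modulo $J_c=(2a,4c\delta)$ is $2$ for $j=0$, and $2^{\min(j,d+1)}$ for $j\geq1$. This gives (iii) and (iv).
\end{proof}

\begin{lemma}\label{lem:odd}
The minimal groups with $a$ odd form $46$ classes under $\GL_2(\Q_2)$:
\[
\begin{array}{|c|c|c|c|c|c|}\hline
(v(b),v(c))&(0,\ge1)&(\ge2,1)&(1,1)&(0,0)&(0,0)\\\hline
d&0&1&1&2&3\\
\text{index}&24&192&384&192&384\\
\text{classes}&2&4&16&8&16\\\hline
\end{array}
\]
\end{lemma}

\begin{proof}
We first find the triples that occur. For a unit $u$, we have $(x,u)_2=1$ if and only if $u\equiv\pm1\pmod8$. If $c$ is even, \eqref{eq:delta} gives $(x,\delta)_2=(c^2+5,-\delta)_2$, which is $1$ if and only if $v(c)=1$ or $d$ is even. This leaves exactly the triples of the first three columns. If $c$ is odd and $b$ is even, then $\delta\equiv3\pmod8$ and no triple occurs.

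Let $b$ and $c$ be odd. Then $w$ is even, and $y/4$ is equidistributed over the odd classes modulo $8$ as $b$ varies. If $v(w)=1$, then $d=2$ and $\delta/4\equiv1-2(y/4)\pmod8$. If $v(w)\ge2$, then $d=3$ and $(x,\delta)_2=(x,\,y/4-w^2/(4x))_2$. In each case, for fixed $a$ and $w$, half of the values of $b$ occur. So in each of the last three columns the triples that occur have measure $2^{-5}$ in $\Z_2^3$.

In the first column, $b\bmod4$ is an invariant by \eqref{eq:crit}. The move $A\mapsto A^{-1}$ changes the sign of $a$. The move $B\mapsto A^{2l}B$ shifts $c$ by an element of valuation $v(2l)$, so we can reach $c=0$. The box then leaves only $a$ and $b$ modulo $4$. Hence there are two classes.

In the second column, $c\bmod8$ and $\delta\equiv4+5x\bmod16$ are invariants, and the latter determines $\pm a\bmod8$. The move $B\mapsto A^{2l}B$ shifts $b$ by an element of valuation $v(4l)$, so we can reach $b=0$. The box then leaves only $a\bmod8$ and $c\bmod16$. The move $A\mapsto A^{-1}$ gives $(-a,0,c)$, and $A\mapsto A^5$ gives
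\[
\bigl(16a^5+20a^3+5a,\ 0,\ (16a^4+12a^2+1)c\bigr),
\]
which is in the box of $(a,0,c+8)$. Hence there are four classes.

In the last three columns $v(b)=v(c)=\mu$, and $A^2$ has order $2^d$ modulo $H'$. We claim that the boxes in \eqref{eq:Omega} are distinct for distinct $k,l$ modulo $2^d$. After changing the base pair, it suffices to consider $(A^{1+2k},A^{2l}B)$ having the same box as $(A,B)$. The condition $D_A\in4\delta\Z_2$ gives $2^d\mid k$, so we may take $k=0$. For $A^{2l}$ we then need $D_B,D_C\in2^{\mu+2}\delta\Z_2$. Both $c-ab$ and $b+ac$ are divisible by $2^{\mu+1}$, and one has valuation exactly $\mu+1$, since $(b+ac)-a(c-ab)=xb$. If $l$ is odd, then $v(D_B)=\mu+1$, which is too small. If $l$ is even, then $v(D_B,D_C)=v(l)+\mu+2$, so $2^d\mid l$. This proves the claim.

Thus $\Omega(H)$ has measure $2^{2d}\cdot2^{-6-3d-2\mu}$, and the column contains $2^{1+d+2\mu}$ classes. The indices come from Theorem~\ref{thm:structure}.
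\end{proof}

\subsection{Classes under $\GL_2(\Z_2)$}\label{sub:lattices}

The conjugates of $H$ inside $\GL_2(\Z_2)$, taken up to $\GL_2(\Z_2)$-conjugacy, correspond to the orbits of the normalizer of $H$ on the homothety classes of $H$-stable lattices in $\Q_2^2$. The next lemma shows that this action is trivial.

\begin{lemma}\label{lem:norm}
The normalizer in $\GL_2(\Q_2)$ of a minimal group is contained in $\Q_2^\times R^\times$.
\end{lemma}

\begin{proof}
Let $g$ normalize $H$, and let $\sigma$ be conjugation by $g$. Then $\sigma(A)\in H'A^{1+2k}$ and $\sigma(B)\in H'A^{2l}B$ for some $k,l$. Since $\sigma$ preserves traces, $(A^{1+2k},A^{2l}B)$ has the same box as $(A,B)$. If $a$ is odd, \eqref{eq:D} shows first that $k$ is even, and then that $2lb,2lc\in4(b,c)$, so that $l$ is even. Thus $A^{2k},A^{2l}\in1+4R$ for either parity of $a$.

Modulo $4R$, the commutator of $A$ and $B$ is central of order at most $2$, so it generates the image of $H'$. Conjugation by either of $A,B$ multiplies the other by this commutator. After multiplying $g$ by an element of $H$, we may therefore assume that $\sigma$ is the identity on $R/4R$.

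Now $(\sigma-1)(\sigma+1)^{-1}$ is defined and maps $L$ into $2L$. As $-1$ is not an eigenvalue of $\sigma$, we have $\tau(g)\ne0$. Scale $g$ so that $g=1+u$ with $u=u_1X+u_2Y+u_3Z$. Taking traceless parts in $\sigma(\xi)g=g\xi$ shows that $(\sigma-1)(\sigma+1)^{-1}\xi=(u\xi)^\circ$ for $\xi\in L$. Hence
\[
(uX)^\circ=u_3(wX-xY)-u_2Z\qquad\text{and}\qquad(uY)^\circ=u_3(yX-wY)+u_1Z
\]
lie in $2L$. So $u_1,u_2,u_3x,u_3w\in2\Z_2$. Since $v(x)\le1$, we get $u_3\in\Z_2$, and $u_3\delta$ is even. Thus $g\in R$ and $\det g=1-u^2$ is odd.
\end{proof}

We now list the stable lattices. Let $F=\Q_2[X]$ and $\cO=\Z_2[X]$, and let $\cO_F$ be the maximal order of $F$. Identify $\Q_2^2$ with $F$ as an $F$-module.

If $a$ is odd, then $F$ is a ramified field and $\cO=\cO_F$. So there are exactly two classes of $A$-stable lattices. Both are $H$-stable, because a pro-$2$ group preserving a lattice preserves a sublattice of index $2$.

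If $a$ is even, then $F$ is split or unramified and $\cO=\Z_2+2\cO_F$. Every $\cO$-stable lattice has the form $\lambda\Lambda$, with $\Lambda\in\{\cO_F,\cO\}$ and $\lambda\in F^\times$. The element $W=X^{-1}Z$ anticommutes with $X$. So, after identifying $\lambda\Lambda$ with $\Lambda$, we can write $W=z\iota$, where $\iota$ is the conjugation of $F$ and $z\in F$ has norm $-\delta/x$. Multiplying $\lambda$ by $\lambda'$ multiplies $z$ by $\bar\lambda'/\lambda'$. Since $B=b+wX/x+W$, the lattice is $H$-stable if and only if $z\in\Lambda$. Put
\[
e=\min\{j\geq 0:2^j\in z\Lambda\}.
\]
The classes of stable lattices are as follows.
\begin{itemize}
\item Let $\alpha\ge2$, so that $F=\Q_2\times\Q_2$ and $\cO^\times=\cO_F^\times$. A class is determined by $\Lambda$ and by the valuations $(i,i')$ of $z$, where $i+i'=d$. For $\Lambda=\cO_F$ we need $i,i'\ge0$, and $e=\max(i,i')$. For $\Lambda=\cO$ we need $i,i'\ge1$ or $i=i'=0$. Then $e=i$ if $i=i'$, and $e=\max(i,i')+1$ otherwise.
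\item Let $\alpha=1$, so that $F$ is a field. There is one class with $\Lambda=\cO_F$, and it has $e=d/2$. For $\Lambda=\cO$, the unit $z/2^{d/2}$ runs through the three cosets of $\cO^\times$ in $\cO_F^\times$. One gives a stable class with $e=d/2$. The other two are stable exactly when $d>0$, and have $e=d/2+1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Proposition~\ref{prop:crit} and Lemmas~\ref{lem:even} and~\ref{lem:odd} give the classes under $\GL_2(\Q_2)$. By Lemma~\ref{lem:norm}, each splits into as many classes as there are classes of stable lattices. This number is $2$ for odd $a$, and the list above gives $N_2$ for even $a$.
\end{proof}

\section{Counting minimal groups by level}\label{sec:level}

Recall that the level of $H$ divides $2^n$ if $H$ contains every matrix congruent to $I$ modulo $2^n$.

\subsection{The level of a minimal group}

\begin{lemma}\label{lem:oddlevel}
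A minimal group with $a$ odd has level dividing $128$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odd}, the four ideals in \eqref{eq:cong} contain $32$. So Theorem~\ref{thm:comm} shows that $H$ contains all $g\in\SL_2(\Z_2)$ with $g\equiv I\pmod{64}$. It also contains $(B^2/5)^{16}\in1+32R$. Hence it contains the scalar $5^{16}$, which generates $1+64\Z_2$. Every matrix congruent to $I$ modulo $128$ is such a scalar times such a $g$.
\end{proof}

Now let $H$ be minimal with $a$ even. Then $X,W,Z$ is a basis of $L$. Put
\[
M'=2^\alpha\Z_2X\oplus2^{\beta+1}\Z_2W\oplus2^{\gamma+1}\Z_2Z,\qquad V=(b+ac)W+cZ,
\]
so that $2V\in M'$. Let $M^+=M'$ if $d=0$, and $M^+=M'+\Z_2V$ if $d>0$.

\begin{lemma}\label{lem:H1}
An element $g\in\SL_2(\Z_2)$ with $\tau(g)\equiv1\pmod4$ lies in $H$ if and only if $g^\circ\in2M^+$.
\end{lemma}

\begin{proof}
The standard basis vectors for the coordinates of Section~\ref{sec:index} are
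\[
\delta X/x+wW-bZ,\qquad-xW-aZ,\qquad Z.
\]
It follows that $2(\fa\times\fb\times\fc)\subseteq M'$ and $(a,b,c)\equiv V\pmod{M'}$. By \eqref{eq:coord}, every $g\in H'$ satisfies
\[
\tfrac12g^\circ\equiv\frac{1-\tau(g)}{2\delta}V\pmod{M'}.
\]
We have $aX\in M'$, and $2a(X\xi)^\circ\in M'$ for all $\xi\in M'+\Z_2V$. So multiplying $g$ by $A^{2k}=t+sX$ changes neither $\frac12g^\circ\bmod M'$ nor $\tau(g)\bmod4$. Therefore
\begin{equation}\label{eq:H1}
\Z_2^\times H_1\subseteq\Z_2^\times+2(M'+\Z_2V),
\end{equation}
and an element $g\in H_1$ has $\tau(g)\equiv1\pmod4$ if and only if $g^\circ\in2M^+$.

Give $M_2(\Z_2)$ additive measure $1$. As $-I\notin H$, the left side of \eqref{eq:H1} has index $6\cdot2^\kappa$ in $\GL_2(\Z_2)$, and so has measure $2^{-4-\kappa}$. The set $\Z_2^\times+2M'$ has measure $2^{-8-d-\alpha-\beta-\gamma}=2^{-5-\kappa}$. Both sides of \eqref{eq:H1} are compact and open, so they are equal.

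Finally, let $g\in\SL_2(\Z_2)$ have $\tau(g)\equiv1\pmod 4$ and $g^\circ\in2M^+$. Then one of $\pm g$ lies in $H_1$. That element has half-trace $1$ modulo $4$, so it is $g$.
\end{proof}

\begin{prop}\label{prop:level}
Let $H$ be minimal with $a$ even, and let $\Lambda$ and $e$ be the invariants of the lattice $\Z_2^2$ from Section~\ref{sub:lattices}. Put $m=\max(\beta,\gamma)$. For $n\ge4$, the level of $H$ divides $2^n$ if and only if
\[
n\ge m+e+3\quad\text{and}\quad n\ge\alpha+\epsilon,\qquad\text{where }
\epsilon=\begin{cases}3&\text{if }v(bc)=0,\\1&\text{if }v(bc)=1\text{ and }\Lambda=\cO_F,\\2&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $\mathfrak s$ be the lattice of traceless elements of $\End(\Lambda)$. By Lemma~\ref{lem:H1}, $H$ contains the principal congruence subgroup of level $2^n$ in $\SL_2(\Z_2)$ if and only if
\begin{equation}\label{eq:lev1}
2^{n-1}\mathfrak s\subseteq M^+.
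\end{equation}
Assume this. It remains to test one matrix congruent to $I$ modulo $2^n$ whose determinant generates $1+2^n\Z_2$.

Let $Q=X$ if $\Lambda=\cO_F$, and $Q=\iota$ if $\Lambda=\cO$. Then $(1+Q)/2\in\End(\Lambda)$. With $\lambda=5^{2^{n-3}}$ and $g_1=\exp(Q\log\lambda)$, the matrix $\lambda g_1$ is of the required kind. Write $B^{2^{n-2}}=\lambda g_2$. We must decide whether $g_1g_2^{-1}\in H_1$. Both $g_i$ have determinant $1$ and are congruent to $I$ modulo $4$. Their traceless parts are unit multiples of $2^{n-1}Q$ and $2^{n-2}bY$. In
\[
(g_1g_2^{-1})^\circ=\tau(g_2)g_1^\circ-\tau(g_1)g_2^\circ-(g_1^\circ g_2^\circ)^\circ,
\]
the last term lies in $2^n\mathfrak s$. Also $2bY\equiv2bcX/x\pmod{M'}$. So by Lemma~\ref{lem:H1} the remaining condition is
\begin{equation}\label{eq:lev2}
2^{n-2}Q+2^{n-3}ubcX\in M^+
\end{equation}
for a certain $u\in\Z_2^\times$.

Since $Z=XW$, we can write $M^+=2^\alpha\Z_2X\oplus Pz\iota$ with $P\subseteq\cO$. If $d=0$, then $P=2^{\beta+1}\Z_2+2^{\gamma+1}\Z_2X$. If $d>0$, exactly one of $b,c$ is odd, and $P=\eta(\Z_2+2^{m+1}\cO)$ with $\eta=b+ac+cX\in\cO^\times$. In both cases the largest $\cO$-submodule of $P$ is $2^{m+1}\cO$. Hence its largest $\cO_F$-submodule is $2^{m+2}\cO_F$.

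If $\Lambda=\cO_F$, then $\mathfrak s=\Z_2X\oplus\cO_F\iota$. Conditions \eqref{eq:lev1} and \eqref{eq:lev2} become
\[
2^{n-1}\in2^{m+2}z\cO_F,\qquad n-1\ge\alpha,\qquad n-3+v(2+ubc)\ge\alpha.
\]
If $\Lambda=\cO$, then $\mathfrak s$ has basis $X$, $\iota$, $(X+X\iota)/2$. The conditions become
\[
2^{n-2}\in2^{m+1}z\cO,\qquad n-2\ge\alpha,\qquad n-3+v(bc)\ge\alpha.
\]
These are the stated inequalities.
\end{proof}

\subsection{The number of classes}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $q=n-3\ge4$. By Lemma~\ref{lem:oddlevel}, all $92$ classes with $a$ odd are counted. For even $a$, Proposition~\ref{prop:level} requires $m+e\le q$ and $\alpha\le q+3-\epsilon$. We go through the table in Theorem~\ref{thm:classes}, using the values of $e$ from Section~\ref{sub:lattices}.

(i) Here $e=0$. The $24$ classes with $\beta=\gamma=0$ are all counted. For $\beta,\gamma\ge1$ we need $\beta,\gamma\le q$ and $\alpha\le q+1$. These give
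\[
8\sum_{\beta,\gamma=1}^q\Bigl(\min(q+1,\beta+\gamma+2)+1-\max(1,|\beta-\gamma|)\Bigr)+8\binom{q-1}2=4q^3+28q^2-32q+16.
\]

(ii) Both lattices have $e=1$, so $\beta\le q-1$. The value $\beta=1$ gives $112$ classes, each $\beta$ with $2\le\beta\le q-2$ gives $128$, and $\beta=q-1$ gives $64$. The total is $128q-208$.

(iii) Two lattices have $e=1$ and two have $e=2$, and we need $\alpha\le q+1$. For each lattice, each $\gamma$ with $2\le\gamma\le q-3$ gives $256$ classes, and $\gamma=q-2$ gives $128$. When $e=1$, the value $\gamma=q-1$ gives $64$ more. The total is $1024q-3456$.

(iv) Here $e\le q-1$, and we use $\sum_{\alpha=2}^j2^{\alpha+2}=2^{j+3}-16$. For $\Lambda=\cO_F$ we need $\alpha\le\min(d+3,q+2)$. There are $q^2-6$ pairs with $0\le i,i'\le q-1$ and $d=i+i'\ge3$, and they contribute
\[
\sum_{d=3}^{q-1}(d+1)2^{d+6}+\binom q2 2^{q+5}-16(q^2-6)=16(q-1)(q+4)2^q-16q^2-928.
\]
For $\Lambda=\cO$ we need $\alpha\le\min(d+3,q+1)$, and either $1\le i,i'\le q-2$ or $i=i'=q-1$. There are $(q-2)^2$ such pairs with $d\ge3$, and they contribute
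\[
\sum_{d=3}^{q-2}(d-1)2^{d+6}+\left(\binom{q-1}2+1\right)2^{q+4}-16(q-2)^2=8(q-3)(q+4)2^q-16(q-2)^2.
\]

(v) Again $e\le q-1$. Two lattices have $e=d/2$ and two have $e=d/2+1$. The total is $16(q-1)+16(q-2)=32q-48$.

The sum of all contributions is
\[
8(3q-5)(q+4)2^q+4q^3-4q^2+1216q-4572.
\]
Substituting $q=n-3$ gives the theorem.
\end{proof}

\begin{remark}
At level $128$, the groups with $a$ odd and the families (i)--(v) contribute
\[
92+616+304+640+5920+80=7652.
\]
At level $256$ the total is $24948$.
\end{remark}

\end{document}
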